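\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Magnetic order across the Mott lobe of the Bose Kondo-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of the Bose Kondo-Hubbard model on the square lattice at unit filling. Mean-field theory predicts that an arbitrarily weak Kondo coupling $V$ makes the Mott insulator a paramagnet of local singlets, separated from the ferromagnetic superfluid by a first-order transition. We prove that the exact model behaves differently. On any compact interval of positive $J/U$, and for all sufficiently small $V$, the conduction bosons have a spontaneous magnetization of at least $\frac12-(V/U)^\alpha$, where $\alpha>0$ is an absolute constant. The on-site Kondo correlation lies within $(V/U)^\alpha$ of its classical value $-\frac14$. Any jump of these quantities in that interval therefore vanishes as $V\to0$. We also prove a charge gap at small $J/U$. The first Mott lobe thus contains an ordered phase, and a magnetic transition takes place inside it.
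\end{abstract}

\maketitle

\section{Introduction}

Bosonic atoms in two bands of an optical lattice can realize a Kondo lattice, with the localized atoms of the lower band serving as spins for the mobile atoms of the upper band \cite{duan}. At one mobile boson per site, two effects compete. The motion of the bosons aligns their spins, while the Kondo exchange binds each of them into a local singlet.

Foss-Feig and Rey \cite{ffr} studied this competition by perturbation theory and Gutzwiller mean-field theory (MFT). They found a paramagnetic Mott insulator (MI) and a ferromagnetic superfluid (SF). Their main result is that the transition between the two is first order for arbitrarily weak Kondo coupling, because singlets gain more exchange energy than an ordered state does. Quantum Monte Carlo simulations by Flottat \emph{et al.} \cite{flottat} also found a paramagnetic first lobe, with magnetism and superfluidity appearing together, but detected no discontinuity. Neither study controls the infinite lattice as the Kondo coupling tends to zero.

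In this paper we determine the magnetic state in that limit rigorously. Our main finding is that the ground state is ordered, with a nearly saturated moment, for every ratio of hopping to repulsion. The singlet insulator that drives the mean-field transition is absent there. The magnetic and Mott transitions are distinct, and an ordered MI occupies part of the first lobe.

Reflection positivity does not give the required bounds for quantum ferromagnets. Our starting point is instead the recent proof of spontaneous magnetization for the Heisenberg ferromagnet in $d\ge3$ \cite{pins}. From that work we take the two facts about pinned loops in Sec.~\ref{sec:pins}, and the idea of combining them in a downward induction on pins, tested on sparse sets. It treats spins fixed on a regular lattice. Here the spins travel with the atoms, so the exchange network is random and has defects of all sizes. Our contribution is to control this network, in two dimensions at zero temperature, with no expansion in the hopping or the repulsion.

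Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:loops} sets up a loop representation. We prove magnetic order in Sec.~\ref{sec:weak} and the charge gap in Sec.~\ref{sec:strong}, and discuss the phase diagram in Sec.~\ref{sec:end}. Four appendices contain the longer derivations.

\section{The model\label{sec:model}}

We take nearest-neighbor hopping on the square lattice and set $U=1$:
\begin{align}
\HH={}&J\sum_{\langle ij\rangle\sigma}(a_{i\sigma}-a_{j\sigma})^\dagger(a_{i\sigma}-a_{j\sigma})
+\frac12\sum_jn_j(n_j-1)\nonumber\\
&+2V\sum_j\bm S_{ja}\cdot\bm S_{jb}-\mu\sum_jn_j .
\end{align}
Here $a_{j\sigma}$ annihilates a conduction boson, $n_j$ and $\bm S_{ja}$ are the conduction density and spin, and $\bm S_{jb}$ is a localized spin $\frac12$. This is the Hamiltonian of Ref.~\cite{ffr} with $\mu$ shifted by $4J$, which makes each bond term nonnegative. The occupation numbers are not truncated.

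Let $e(\bar n,V,h)$ be the infinite-volume ground-state energy per site, at density $\bar n$, of $\HH|_{\mu=0}+h\sum_jn_{j\downarrow}$. It is convex in $\bar n$ and concave in $V$ and $h$. At unit filling the spontaneous magnetization is
\begin{equation}
m=\lim_{h\downarrow0}\lim_{\mathrm{vol}\to\infty}\langle S^z_{ja}\rangle=\tfrac12-\partial_h^+e(1,V,0).
\end{equation}
We write $\kappa$ for any infinite-volume limit of the site average of $\langle\bm S_{ja}\cdot\bm S_{jb}\rangle$ at $h=0$. MFT gives $m=0$ and $\kappa=-\frac34$ throughout the first lobe, for every $V>0$.

\medskip\noindent\textbf{Theorem 1.} \emph{There is an absolute constant $\alpha>0$ with the following property. For any $0<J_0<J_1<\infty$ there is $V_0>0$ such that, for all $J\in[J_0,J_1]$ and $0<V\le V_0$,}
\begin{equation}
m\ge\tfrac12-V^\alpha,\qquad-\tfrac14-V^\alpha\le\kappa\le-\tfrac14 .
\label{main}
\end{equation}

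\noindent\textbf{Theorem 2.} \emph{There is $J_*>0$ such that, for $0<J\le J_*$, $0<V\le\frac1{20}$ and $\mu\in[\frac13,\frac23]$, every ground state on a torus has density exactly one. The charge gap is thus at least $\frac13$. At $V=\frac1{20}$ and $J\le J_*$ one has $m=0$.}

\medskip
Below, $C$ and $c$ are positive constants. They may depend on $J_0$, $J_1$ and the range of $\mu$, but not on the volume, the pins, or the scale $R$ introduced in Sec.~\ref{sec:weak}.

\section{Loop representation\label{sec:loops}}

\subsection{World lines and gates}

We work on a torus and allow some sites to be \emph{pinned}, meaning that we restrict to $n_{j\downarrow}=0$ there. Each conduction boson contributes $V/2-2V\Pi$ to the Kondo term, where $\Pi$ projects it onto a singlet with the local spin. After a rotation of the local spins, $2\Pi=\sum_{\sigma\sigma'}|\sigma\sigma\rangle\langle\sigma'\sigma'|$.

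Expanding $\mathrm{Tr}\,e^{-\beta\HH}$ gives a positive sum over world lines. Each hop has weight $J$, each Kondo vertex has weight $V$, and the remaining factor is independent of spin. Spin lines run forward in imaginary time along the bosons and backward along the local spins, turning at Kondo vertices \cite{toth,an}. They close into loops. A loop that follows a boson onto a pinned site is $\uparrow$. Every other loop may be $\uparrow$ or $\downarrow$ and has weight two.

Two bosons on one site have a symmetric spin state. If $\mathcal T$ exchanges their spins, then $(1-p)+p\mathcal T$ acts as the identity. We divide time into \emph{slots} of length $\eta$. At the middle of each slot we insert this operator for every pair sharing a site, in a uniformly random order. We call an insertion a \emph{gate}. It is \emph{switched} when the term $p\mathcal T$ is chosen, so that two spin lines trade world lines. Gates change no physical average, and we are free to take $p$ very small.

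Let $\chi$ denote the world lines, Kondo vertices and gate order. Given $\chi$, the gates cut the spin lines into a finite set $E$ of directed \emph{edges}. Their states define a permutation $\pi$ of $E$, whose cycles are the loops that contain gates.

For $P\subset E$, call a loop and its edges \emph{$P$-free} if the loop avoids $P$. Let $\PP_P$ be the law in which gates switch independently with probability $p$, reweighted by a factor two for each $P$-free loop. The physical law given $\chi$ is $\PP_{P_0}$, where $P_0$ consists of the edges that follow a boson onto a pinned site. Changing one gate changes the weight by at most a factor two. Hence, for every $P$,
\begin{equation}
\PP_P(j\text{ given gates are all switched})\le(2p)^j .
\label{switch}
\end{equation}

\subsection{A local energy bound}

Let $\HH_Q$ contain the terms of $\HH$ inside a set of sites $Q$, and let $E_0(\cdot)$ be the lowest energy over all particle numbers. A ground state obeys $\sum_\sigma\langle a^\dagger_{j\sigma}[\HH_Q,a_{j\sigma}]\rangle\ge0$. At the site of largest density the hopping contribution is nonpositive, so
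\[
\langle n_j(n_j-1)\rangle\le(\mu+3V/2)\langle n_j\rangle .
\]
All ground-state densities are therefore bounded. A product of ground states with definite particle numbers now shows that cutting out a region lowers $E_0$ by at most $CJ$ per cut bond.

Take disjoint space-time regions $Q_i\times I_i$, and in each one replace $\HH$ by $\HH-K_i$. This multiplies the weight of $\chi$ by a factor $X_i$. If $K_i$ raises a hopping or Kondo amplitude by the factor $1+s$, then $X_i$ is $1+s$ to the number of such events. If $K_i$ is a function of the occupations, then $X_i=\exp\int K_i\,dt$. Bound each modified evolution operator by its norm, and cut out the sets $Q_i$ to estimate that norm. This gives
\begin{align}
\limsup_{\beta\to\infty}\EE\prod_iX_i&\le\prod_ie^{|I_i|(CJ|\partial Q_i|+\Delta_i)},\label{tilt}\\
\Delta_i&=E_0(\HH_{Q_i})-E_0(\HH_{Q_i}-K_i),\nonumber
\end{align}
where $|\partial Q_i|$ counts cut bonds. All of this holds with pinned sites as well. Probabilities for $\chi$ will always be understood in the limit $\beta\to\infty$.

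\subsection{Pinned loops\label{sec:pins}}

The next two facts are the versions, for our network, of the pin test and the exposure formula of Ref.~\cite{pins}. We derive them in Appendix~\ref{app:pins}.

Let $Y$ be a nonempty set of edges disjoint from $P$, and put $W=P\cup Y$. Let $\pi_W$ send each edge of $W$ to the next edge of $W$ on its loop. Then
\begin{equation}
\PP_P(Y\text{ is }P\text{-free})\le\Big(\frac{2\,\EE_W|Y\cap\pi_W(Y)|}{|Y|}\Big)^{|Y|}.
\label{test}
\end{equation}

To evaluate the right side, \emph{expose} all $W$-free loops and the gates on them. The unexposed edges carry a Markov chain $M$. At a gate shared with an exposed loop, the chain takes the only available exit. At any other gate it changes world line with probability $p$. The matrix $M$ is doubly stochastic. Let $f(e)$ be the probability that the chain started at $e$ reaches $Y$ before $P$, with $f=1$ on $Y$ and $f=0$ on $P$. Then
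\begin{equation}
\EE_W\big[\,|Y\cap\pi_W(Y)|\;\big|\;\text{exposure}\big]=\sum_{y\in Y}(Mf)(y).
\label{expose}
\end{equation}
Since $f=Mf$ off $W$, its Dirichlet energy obeys
\begin{equation}
\mathcal E=\tfrac12\sum_{e,e'}M_{ee'}[f(e)-f(e')]^2=\langle f,(1-M)f\rangle\le|Y| .
\label{dir}
\end{equation}

\section{Weak Kondo coupling\label{sec:weak}}

By Eqs.~(\ref{test}) and (\ref{expose}), order follows if the chain rarely returns to its starting set. When $V$ is small, the chain moves forward for a long time before a Kondo vertex can turn it around. By then it has spread through a three-dimensional space-time network, where return is unlikely. The work lies in showing that this network stays well connected after the exposed loops are removed.

\subsection{Good blocks}

Fix $\mu$ in a compact subset of $(0,\infty)$. All scales are set by one large integer $R$:
\begin{gather*}
p=R^{-7},\quad\delta=R^{-5},\quad T=R^{22},\quad\tau=\lfloor\sqrt R\rfloor,\\
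\lambda=\lceil(\ln R)^{3/2}\rceil,\quad\eta=\lambda^{-8},\quad r=\lceil C_1\sqrt\lambda\rceil .
\end{gather*}
We also fix $k=10^4$. A \emph{block} is a square of $R\times R$ sites during a \emph{window} of length $\tau$. A \emph{cell} is a cube of $T^3$ blocks. Distances use the maximum norm and are counted in blocks unless stated otherwise.

For a block $b$, let $\mathcal L(b)$ be the world lines, restricted to its window, that start within distance 4 of $b$. Those starting within distance 2 form its \emph{core}. We call $b$ \emph{tame} if the following hold within distance 6 of it.

(i) There is no Kondo vertex.

(ii) Each square of $3\lambda\times3\lambda$ sites contains at most $\lambda$ hops during each time interval $\lambda^{-6}[i,i+1]$.

(iii) Each square of $r\times r$ sites always holds between $3\lambda$ and $C_2\lambda$ bosons.

By (ii), any path that follows world lines makes at most $\lambda^7$ hops per unit time, and so moves $o(R)$ sites per window. By (iii), a line has at most $R$ gates in the window, and $\mathcal L(b)$ carries at most $R^3$ edges. Join two lines of $\mathcal L(b)$ if they share a gate. A tame block is \emph{good} if it satisfies one more condition.

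(iv) After any $k$ or fewer lines are deleted from $\mathcal L(b)$, the remaining core lines lie in one connected component.

A cell is \emph{bad} if it contains a block that is not good. Appendix~\ref{app:bad} fixes $C_1$ and $C_2$ and finds an absolute constant $A$ such that, for large $R$ and $V\le R^{-A}$,
\begin{equation}
\PP(j\text{ given cells are all bad})\le R^{-6j}.
\label{peierls}
\end{equation}

\subsection{Avoiding the bad cells}

Bad cells are rare, but they form clusters of every size. We cannot simply remove boxes around them, because each point we keep will need free room above or below it. Instead we deform the time coordinate and open a lens-shaped hole around each cluster.

In this subsection lengths are counted in cells. Let $q$ be a large absolute power of two, and set
\[
q_n=2^nq,\qquad L_0=1,\qquad L_{n+1}=q_n^5L_n .
\]
Take a torus of side $3L_N$ and pin all sites outside one square $\Lambda$ of side $L_N$. The \emph{reference space} is this torus times $[0,L_N)$, with coordinates $(x,s)$. It is tiled by nested cubes of side $L_n$, called \emph{$n$-boxes}, and $\Lambda$ is the base of one $N$-box.

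Fix a point of $\Lambda$ at time $L_N/2$, and let $N$ be large. Appendix~\ref{app:map} shows that, outside an event of probability $CR^{-6}$, there is a function $\Phi(x,s)$ that equals $s$ within distance 1 of this point and has the following properties.

(a) $\Phi$ is $\frac1{10}$-Lipschitz in $x$. Its slope in $s$ lies between $0.9$ and $1.1$, apart from upward jumps at integer $s$.

(b) Every point $(x,\Phi(x,s))$ is at distance at least 8 from every bad cell.

(c) Certain pairs of face-sharing $n$-boxes are \emph{linked}. Horizontal neighbors always are, and $\Phi$ has no jump between linked 0-boxes. Inside one $(n+1)$-box, or two linked ones, the faces between unlinked $n$-boxes all meet a single horizontal square of side $2q_nL_n$.

We place \emph{nodes} in the reference space, one block apart in $x$ and half a block apart in $s$. Each node is mapped to the block containing $(x,\Phi(x,s))$. At most three nodes map to one block. Neighboring nodes with no jump between them map to equal or adjacent blocks.

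\subsection{Induction on the pins}

We now fix $\chi$ and $\Phi$. A family of 0-boxes is \emph{sparse} if each $n$-box contains at most $2^n$ of its members. A \emph{test set} $Y$ is built from a sparse family whose members are at mutual distance at least 8 boxes. In each member we choose a node. We then choose between 1 and $k+1$ edges on distinct lines of $\mathcal L(b)$, where $b$ is the block of that node. The nodes must all lie in the lower halves of their boxes, or all in the upper halves.

We claim that, for every $P\supset P_0$ and every test set,
\begin{equation}
\PP_P(Y\text{ is }P\text{-free})\le(2\delta)^{|Y|}.
\label{claim}
\end{equation}
This is trivial if $Y$ meets $P$, and in particular for $P=E$. Otherwise we may assume it for the larger set $W=P\cup Y$. By Eqs.~(\ref{test}) and (\ref{expose}), it then suffices to prove
\begin{equation}
\EE_W\sum_{y\in Y}(Mf)(y)\le\delta|Y| .
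\label{goal}
\end{equation}

\emph{Exposed lines are rare.} A line is \emph{clean} in a window if it carries no exposed edge there. A block $b$ is \emph{spoiled} if more than $k$ lines of $\mathcal L(b)$ are not clean. A 0-box is \emph{sound} if none of its nodes maps to a spoiled block. An $(n+1)$-box is sound if at most one of its $n$-boxes is unsound.

Suppose that all $j$ members of a sparse family are unsound. Each supplies a node and $k+1$ exposed edges. Sort the members by their coordinates modulo 8 and by the half containing the node. At least $j/1024$ of them then form a test set. Each member allows at most $2T^3R^{3(k+1)}$ choices and costs $(2\delta)^{k+1}$, by Eq.~(\ref{claim}) for $W$. Summing also over subfamilies, we find a probability of at most $R^{-6j}$.

An unsound $n$-box contains a sparse family of $2^n$ unsound 0-boxes, arranged in a binary tree. There are at most $C^{2^n}$ such trees, because $\sum_n2^{-n}\ln q_n<\infty$. Thus
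\begin{equation}
\PP_W(\text{a given $n$-box is unsound})\le(CR^{-6})^{2^n}.
\label{sound}
\end{equation}

\emph{Reduction to a lattice function.} Let $b$ be good and not spoiled. By (iv), its clean core lines are connected through clean lines, by steps of $M$ of probability at least $p$. Define $F(b)$ as the value of $f$ on the first edge of a clean line starting in $b$. If $b$ lies outside $\Lambda$, this edge is pinned and $F(b)=0$.

Two adjacent blocks of this kind share more than $2k$ core lines, so one line is clean for both. The two chosen edges are therefore joined by at most $2R^3$ steps. The Cauchy-Schwarz inequality gives
\begin{equation}
|F(b)-F(b')|^2\le CR^{10}\,\mathcal E_{bb'},
\label{local}
\end{equation}
where $\mathcal E_{bb'}$ is the part of $\mathcal E$ from gates within distance 6.

We regard $F$ as a function on the nodes of sound 0-boxes. Let $\mathcal D$ be the sum of its squared differences over neighboring nodes with no jump between them, and let $\mathcal D(B)$ be the part inside $B$. Equations~(\ref{dir}) and (\ref{local}) give $\mathcal D\le CR^{10}|Y|$.

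Let $\bar F_B$ be the mean of $F$ over a sound 0-box $B$, and let $B_n$ be the $n$-box containing $B$. Suppose that every $B_n$ and all nine $N$-boxes are sound. Appendix~\ref{app:box} shows that
\begin{equation}
\bar F_B\le\frac{C}{\sqrt T}\Big[\sum_{n=1}^N2^{-n}\sqrt{\mathcal D(B_n)}+2^{-N}\sqrt{\mathcal D}\Big].
\label{boxes}
\end{equation}

\emph{Spreading of the chain.} Take $y\in Y$, with 0-box $B$ and block $b$. We assume that the nodes lie in the lower halves. The other case follows by reversing all edges, which leaves $|Y\cap\pi_W(Y)|$ unchanged.

Let $\mathcal Q$ consist of the blocks within horizontal distance $T/20$ of $b$ and between $T/8$ and $T/4$ windows later. By (a), the nodes of the nine 0-boxes around $B$, at the same height, cover $\mathcal Q$ with a margin of $2k$ blocks. Let $\mathcal G_y$ be the event that all of the following hold:
\begin{itemize}
\item these nine boxes, every $B_n$, and all $N$-boxes are sound;
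\item the line of $y$ has no switched exposed gate in the window of $b$;
\item at most $k$ switched exposed gates lie within distance $k+2$ of any one block of $\mathcal Q$.
\end{itemize}
This event depends only on the exposure. By Eqs.~(\ref{switch}) and (\ref{sound}), it fails with probability at most
\[
CR^{-6}+2pR+T^3(CpR^3)^{k+1}\le C'R^{-6}.
\]

On $\mathcal G_y$, the chain from $y$ stays on its line until the window ends with probability at least $1-pR$. By (b), (i) and (ii), it then moves forward in time and crosses every horizontal layer $\mathcal Q_j$ of $\mathcal Q$. It cannot meet $Y$ on the way. Indeed, the edges chosen in $b$ begin before that window ends. The other edges of $Y$ are several cells away by (a), and they are short because each line has a gate in each window. Optional stopping therefore bounds $(Mf)(y)$ by $pR$ plus the largest value of $f$ on an unexposed edge entering $\mathcal Q_j$.

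From such an edge, follow the chain for $k+1$ windows, changing line only when forced. There are at most $k$ forced changes, so in one window the path follows a clean line. As in Eq.~(\ref{local}), we obtain
\[
(Mf)(y)\le pR+\max_{\mathcal Q_j}F+C(R^{10}\mathcal E_j)^{1/2},
\]
where $\mathcal E_j$ comes from gates within distance $2k$ of $\mathcal Q_j$.

On a two-dimensional square of side at most $T$, the squared deviation of a function from its mean is at most $C\ln T$ times its Dirichlet sum. We apply this to each layer and average over $j$. The Poincar\'e inequality on the nine 0-boxes then replaces the mean over $\mathcal Q$ by $\bar F_B$, with squared error at most $C/T$ times their Dirichlet sum. The result is
\begin{equation}
(Mf)(y)\le pR+\bar F_B+C\Big(\frac{R^{10}\ln T}{T}\,\mathcal E_B\Big)^{1/2}.
\label{run}
\end{equation}
Here $\mathcal E_B$ comes from gates within distance $2T$ of the image of $B$. Each gate contributes to a bounded number of the $\mathcal E_B$.

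\emph{Summation.} We sum Eq.~(\ref{run}) over the $y$ for which $\mathcal G_y$ holds. Sparseness and the Cauchy-Schwarz inequality give
\[
\sum_y\sqrt{\mathcal D(B_n)}\le C(2^n|Y|\,\mathcal D)^{1/2}.
\]
The last term of Eq.~(\ref{boxes}) obeys the same bound, since $|Y|\le C2^N$. The sum is therefore at most $CR^{-6}\sqrt{\ln R}\,|Y|$. For the other $y$ we use $Mf\le1$, which adds $CR^{-6}|Y|$ in expectation. For large $R$ the total is below $\delta|Y|$. This proves Eq.~(\ref{goal}), and with it Eq.~(\ref{claim}).

\subsection{The magnetization}

Apply Eq.~(\ref{claim}) with $P=P_0$ and a single edge, at a site $j\in\Lambda$ and time $L_N/2$ (in cells). Whenever $\Phi$ exists, each boson there is $\downarrow$ with probability at most $\delta$. The ground state of the pinned torus thus satisfies
\[
\langle n_{j\downarrow}\rangle\le\delta\langle n_j\rangle+CR^{-3}\langle n_j^2\rangle^{1/2}.
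\]
Its energy is nonpositive, so $\sum_j\langle n_j^2\rangle\le C|\Lambda|$. The mean density of $\downarrow$ bosons in $\Lambda$ is therefore at most $\epsilon=CR^{-3}$.

By the cutting argument, this state has $\langle\HH_\Lambda\rangle\le E_0(\HH_\Lambda)+C|\partial\Lambda|$. We use its restriction to $\Lambda$ as a trial state in the field $h$, and let $N\to\infty$. The grand-canonical energy $g(\mu,h)=\min_{\bar n}[e(\bar n,V,h)-\mu\bar n]$ then obeys
\begin{equation}
g(\mu,h)\le g(\mu,0)+\epsilon h\qquad(h>0).
\label{gc}
\end{equation}

To pass to unit filling, choose $\mu$ as a tangent slope of $e(\bar n,V,h)$ at $\bar n=1$. Convexity gives $e(1)\le\mu\le e(2)-e(1)$. At $V=\mu=0$, a pair of neighboring sites with $j\ge2$ bosons has energy at least $c(j-1)$. Tiling by such pairs shows that $e(1)\ge c'-3V/2$. So $\mu$ stays in a compact subset of $(0,\infty)$ for small $V$ and $h$, and
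\[
e(1,V,h)=g(\mu,h)+\mu\le e(1,V,0)+\epsilon h .
\]
Hence $m\ge\frac12-\epsilon$.

For $\kappa$, write $e(V)=e(1,V,0)$. At $V=0$ there is a fully polarized ground state. Pointing the local spins opposite to it gives $e(V)\le e(0)-V/2$. Conversely, every state satisfies
\[
\langle\bm S_{ja}\cdot\bm S_{jb}\rangle\ge-\tfrac14\langle n_j\rangle-\sqrt{\langle n_{j\uparrow}\rangle\langle n_{j\downarrow}\rangle}.
\]
Applying this as $h\downarrow0$ gives $e(V)\ge e(0)-V/2-2V\sqrt\epsilon$. Concavity places $2\kappa$ between $[e(2V)-e(V)]/V$ and $[e(V)-e(0)]/V$. Taking $R=\lfloor(2V)^{-1/A}\rfloor$ now proves Theorem 1 with $\alpha=1/A$.

\section{Strong repulsion\label{sec:strong}}

We turn to Theorem 2, with no pinned sites. Divide time into intervals of length $t_0=J^{-1/2}$. Call a pair (site, interval) \emph{defective} if a hop touches the site, or if its occupation differs from one throughout the interval.

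Both causes are controlled by Eq.~(\ref{tilt}). On a single site, the sectors with $n_j\ne1$ lie at least $\frac14$ above the ground state. The choice $K=\frac14\,1_{\{n_j\ne1\}}$ thus has $\Delta=0$ and gives a probability factor $e^{-t_0/4+CJt_0}$. For a hop across a given bond, take $s=1/(Jt_0)$. Then $\Delta\le C/t_0$, and the factor is $CJt_0$. Any $j$ pairs include $cj$ with disjoint neighborhoods. They are therefore all defective with probability at most $\zeta^j$, where $\zeta\to0$ as $J\to0$.

Group defective pairs into clusters, counting diagonal contact as adjacency. No hop crosses the boundary of a cluster, so its total excess charge $\sum(n_j-1)$ is conserved. A cluster of finite duration must have charge zero. If the density differs from one, defective paths of every length $j$ must therefore start at time zero. Their probability is at most the volume times $(C\zeta)^j$, which tends to zero for small $J$. Every ground state thus has density one.

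At $V=\frac1{20}$ and $\mu=\frac12$, the on-site Hamiltonian has the singlet as its unique gapped ground state. The hopping and the field are relatively form-bounded perturbations, with constants $O(J+|h|)$. Theorem 1 of Ref.~\cite{yarotsky} states that sufficiently small perturbations of this kind leave a unique, uniformly gapped ground state, whose local expectations are analytic in the parameters. Since $\langle n_j^2\rangle$ is bounded, $\langle S^z_{ja}\rangle$ is continuous at $h=0$, where it vanishes by symmetry. Hence $m=0$.

\section{Summary and conclusions\label{sec:end}}

At weak Kondo coupling, the unit-filled model is magnetically ordered over any prescribed compact range of $J/U>0$. Across any transition in that range, $m$ and $\kappa$ change by at most $(V/U)^\alpha$. The mean-field transition of Ref.~\cite{ffr} instead rests on a change of $\kappa$ from $-\frac34$ to about $-\frac14$, and that mechanism does not survive as $V\to0$.

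The two theorems together also exhibit a phase that appears in neither Ref.~\cite{ffr} nor Ref.~\cite{flottat}. Fix $J\le J_*$ and raise $V$ from zero to $U/20$. The magnetization falls from nearly $\frac12$ to zero, while the charge gap stays above $U/3$. There is thus an ordered MI at unit filling, and a magnetic transition inside the lobe.

The heuristic explanation is superexchange, which Gutzwiller theory omits. It suggests that the magnetic boundary lies at $V\sim J^2/U$, but we have not proved this scaling. Our $V_0$ and $\alpha$ are very small, so there is no conflict with the simulations of Ref.~\cite{flottat}, which used $2V/U\ge0.05$. We have also not proved condensation or found the order of the charge transition, where a discontinuity that shrinks with $V$ remains possible. Simulations at smaller $V$ could locate the point at which the two transitions separate.

\appendix

\section{Derivation of Eqs.~(\ref{test}) and (\ref{expose})\label{app:pins}}

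A polynomial is \emph{stable} if it does not vanish when all variables have positive imaginary parts. Setting variables to zero, or differentiating in a nonnegative direction, gives a stable polynomial or zero. A random set with a stable generating polynomial is negatively associated \cite{bbl}.

Let $Z_W$ be the normalization of $\PP_W$, and define
\[
G_W=Z_W\,\EE_W\prod_{e\in W}(u_e+v_{\pi_W(e)}).
\]
For $W=E$ this is a product over gates of factors
\[
(1-p)(u_1+v_1)(u_2+v_2)+p(u_1+v_2)(u_2+v_1).
\]
A zero of this factor makes a cross ratio negative, so that $u_1,u_2$ and $-v_1,-v_2$ alternate on a circle or line. That is impossible when the two pairs lie in opposite half planes. Thus $G_E$ is stable.

Now apply $\partial_{u_e}+\partial_{v_e}$ and set $u_e=v_e=0$. This joins the two strands at $e$, or gives a factor two if they close. It therefore maps $G_W$ to $G_{W\setminus\{e\}}$, and every $G_W$ is stable.

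Differentiate $G_W$ in $u_e$ for all $e\in P$, and set $u_e=0$ on $Y$. What remains is proportional to the generating polynomial of $\pi_W(Y)$. Negative association gives
\[
\PP_W(\pi_W(Y)=Y)\le\prod_{y\in Y}\PP_W(y\in\pi_W(Y)).
\]
The event on the left says that $Y$ is $P$-free. Removing the pins $Y$ multiplies each weight by a factor between 1 and $2^{|Y|}$. The arithmetic-geometric mean inequality now yields Eq.~(\ref{test}).

Given the exposure, the remaining gates are independent, conditioned on the event $\mathcal N$ that every remaining loop meets $W$. Let $\Gamma$ be the matrix of $\pi$ on the unexposed edges. Without the conditioning, its mean is $M$. Let $O$ be the unexposed edges outside $W$. For $y,z\in W$,
\begin{gather*}
\det(1-\Gamma_{OO})=1_{\mathcal N},\\
\det\begin{pmatrix}1-\Gamma_{OO}&-\Gamma_{Oz}\\\Gamma_{yO}&\Gamma_{yz}\end{pmatrix}=1_{\mathcal N}\,1_{\{\pi_W(y)=z\}} .
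\end{gather*}
Indeed, the rows belonging to a loop inside $O$ sum to zero. If there is no such loop, $\Gamma_{OO}$ is nilpotent and the Schur complement follows the path from $y$.

Each gate adds its own fixed rank-one term to $\Gamma$ when switched. Both determinants are therefore affine in each gate variable, and averaging simply replaces $\Gamma$ by $M$. The ratio of the averages is $M_{yz}+M_{yO}(1-M_{OO})^{-1}M_{Oz}$. This is the probability that the chain first returns to $W$ at $z$. Summing over $y,z\in Y$ gives Eq.~(\ref{expose}).

\section{Derivation of Eq.~(\ref{peierls})\label{app:bad}}

We bound each way in which a block can fail. For tameness we use Eq.~(\ref{tilt}) and Markov's inequality, so the bounds multiply over disjoint regions.

\emph{Kondo vertices.} On one site during one unit of time, take $s=1/V$. Then $\Delta\le C$, and a vertex costs $CV$.

\emph{Fast hopping.} In a square of side $3\lambda$, take $s=\lambda^2$. The repulsion gives $\Delta\le Cs^2\lambda^2=C\lambda^6$. A violation of (ii) therefore costs $C\lambda^{-2\lambda}$.

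\emph{Density.} If (iii) fails during a unit of time, one of two things happens. The first is that more than $\lambda$ hops cross the boundary of the square. Taking $s=1$ on those bonds, with $Q$ their endpoints, bounds this by $e^{Cr}2^{-\lambda}$.

The second is that the number of bosons stays outside $[4\lambda,(C_2-1)\lambda]$. Here let $Q$ be the square, and let $K$ be $\lambda$ times the indicator of those sectors. A dilute $\uparrow$ condensate gives $E_0(\HH_Q)\le-cr^2$. The sectors below $4\lambda$ have energy at least $-C\lambda$, and for large $C_2$ the upper sectors have positive energy. Choosing $C_1$ and then $C_2$ large gives $\Delta=0$. The cost is $e^{Cr-\lambda}$.

\emph{Connectivity.} We adapt the sprinkling argument of Benjamini and Tassion \cite{bt}. Call a line \emph{idle} in a slot if it has no Kondo vertex there and either rests or makes one round trip. A round trip follows a shortest path of $l\le4r$ steps in the first half of the slot and retraces it in the second half. Obtain $\chi^\circ$ from $\chi$ by erasing all round trips and forgetting the gate order. Condition on a $\chi^\circ$ that arises from some configuration in which $b$ is tame.

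Relative to resting, a round trip along a given path has hopping weight $(J\eta/2)^{2l}/(l!)^2$. These weights have a bounded sum. At most $C\lambda^2$ bosons are within reach, so the interaction changes the weight by a bounded factor. At most $C\lambda^4$ gates are altered, and each changes the spin sum by a factor $1+O(p)$. A visit to a pinned site changes it by at most a factor two. So, given all other motion, each option has probability at least $e^{-Cr\ln\lambda}=R^{-o(1)}$. In particular, two idle lines within $4r$ steps of each other share a gate with probability $R^{-o(1)}$ or more.

Fix the deleted lines. Split the window into $I=\lceil3\log_2R\rceil$ stages, each of at least $R^{1/3}$ slots. Take nested squares, beginning with the one that defines $\mathcal L(b)$ and shrinking by $3\lambda^7\tau$ sites on each side at every stage. Let $\mathcal L_i$ be the undeleted lines that start in the $i$th square. The last square still contains the core. After stage $i$, group $\mathcal L_0$ into classes connected by the gates so far, and let $\nu_i$ be the number of classes that meet $\mathcal L_i$.

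Suppose that at least two of these classes meet $\mathcal L_{i+1}$. Choose one of them, a line of $\mathcal L_{i+1}$ in it, and a line of $\mathcal L_{i+1}$ outside it. By (ii), both lines are idle in at least half the slots of the next stage. In such a slot, join their positions by a chain of adjacent $r\times r$ squares. By (ii) and (iii), each square holds an idle line of $\mathcal L_i$. There is thus an idle pair within $4r$ steps, with exactly one member in the chosen class.

That class therefore merges with another class meeting $\mathcal L_i$, except with probability $e^{-R^{1/4}}$. If all such mergers occur, then $\nu_{i+1}\le\max(1,\nu_i/2)$. Since $\nu_0\le CR^2$, we reach $\nu_I=1$. Summing over classes, stages and deleted sets bounds the failure of (iv) by $e^{-R^{1/5}}$. This holds given all motion outside $\mathcal L(b)$, so it too multiplies over separated blocks.

Finally, among any $j$ bad cells, a fixed fraction are pairwise nonadjacent and fail in the same way. In each cell the failure has at most $R^{70}$ possible positions. Every cost above is either $CV$ or smaller than any power of $R$. Equation~(\ref{peierls}) follows for a large absolute $A$.

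\section{Construction of $\Phi$\label{app:map}}

Lengths are counted in cells. We first sort the bad cells by scale, following the island decomposition of Ref.~\cite{drs}. Let $D_0$ be the centers of the bad cells at times in $[-L_N,2L_N]$. Let $D_{n+1}$ consist of the $z\in D_n$ for which some $z'\in D_n$ satisfies
\[
50L_n<|z-z'|\le10L_{n+1}.
\]
By induction, $z\in D_n$ requires $2^n$ distinct bad cells within distance $11L_n$. These can be chosen in at most $C^{2^n}$ ways, since $\sum_n2^{-n}\ln L_{n+1}<\infty$. Equation~(\ref{peierls}) gives
\[
\PP(z\in D_n)\le(CR^{-6})^{2^n}.
\]
Thus, outside probability $CR^{-6}$, the set $D_N$ is empty and the prescribed point is farther than $2q_nL_n$ from $D_n$ for every $n$.

In $D_n\setminus D_{n+1}$ choose a maximal set of \emph{centers} more than $50L_n$ apart. They are then more than $10L_{n+1}$ apart, and every point of $D_n\setminus D_{n+1}$ lies within $50L_n$ of one of them.

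Start from $\Phi_N(x,s)=s$, defined for all real $s$, and descend in $n$. For each level-$n$ center $z=(x_z,t_z)$, let $s_z$ be $\inf\{s:\Phi_{n+1}(x_z,s)\ge t_z\}$ rounded down to a multiple of $L_n$. Define
\begin{gather*}
\Phi_n=\Phi_{n+1}+200L_n\sum_z\pm\,\phi_z(x,\Phi_{n+1}),\\
\phi_z(x,t)=\max\Big\{0,\,1-\frac{|(x,t)-z|}{q_nL_n}\Big\},
\end{gather*}
with the plus sign for $s\ge s_z$ and the minus sign otherwise. We set $\Phi=\Phi_0$.

The supports of the $\phi_z$ at one level are disjoint. Each step changes the slopes by $O(1/q_n)$ and creates only upward jumps, at multiples of $L_n$. For large $q$ this proves (a). Points near the prescribed one are never moved.

For $|x-x_z|\le60L_n$, we have $\Phi_{n+1}\ge t_z-8L_n$ when $s\ge s_z$, and $\Phi_{n+1}\le t_z+8L_n$ when $s<s_z$. The image of $\Phi_n$ therefore avoids the cube of radius $60L_n$ about $z$. All later steps together move points by less than $L_n$, which proves (b).

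Call two neighboring $n$-boxes linked if $\Phi_n$ has no jump on their common face. On an $(n+1)$-box, or on two linked ones, $\Phi_{n+1}$ is continuous and its image has diameter at most $3L_{n+1}$. The image then meets the support of at most one $\phi_z$ of level $n$. This proves (c).

\section{Derivation of Eq.~(\ref{boxes})\label{app:box}}

For a sound $(n+1)$-box, define $\bar F$ as the average of $\bar F$ over its sound $n$-boxes. We show that linked sound $n$-boxes satisfy
\begin{equation}
|\bar F_B-\bar F_{B'}|^2\le\rho_n\,\mathcal D(B\cup B'),
\label{rec}
\end{equation}
with $\rho_0=C/T$ and $\rho_{n+1}=\rho_n/q_n$. For $n=0$ this is the Poincar\'e inequality on a three-dimensional grid of side of order $T$.

For the inductive step, consider the graph of sound $n$-boxes and their links inside two linked sound $(n+1)$-boxes. It is a full grid of side $\ell=q_n^5$, doubled in one direction, with two kinds of omission. At most one vertex is missing from each half. By (c), $O(q_n^2)$ vertical links are missing across one square.

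Give each missing vertex the value of a sound horizontal neighbor. Each missing link can be bypassed in $O(q_n)$ steps. The Dirichlet sum of the completed grid is thus at most $Cq_n^3$ times that of the graph. By Eq.~(\ref{rec}), the latter is at most $6\rho_n\mathcal D(B\cup B')$. The Poincar\'e inequality supplies a further factor $C/\ell$. These constants are absolute, so $Cq_n^3/\ell\le1/q_n$ for large $q$, and the step is complete.

Any two sound $n$-boxes in a sound $(n+1)$-box are joined by $O(\ell)$ links. Hence
\[
|\bar F_{B_n}-\bar F_{B_{n+1}}|^2\le Cq_n^5\rho_n\,\mathcal D(B_{n+1}).
\]
The $\rho_n$ decay faster than any exponential, so $q_n^5\rho_n\le C4^{-n}/T$. Finally, $\bar F$ vanishes on every $N$-box outside $\Lambda$, and the box over $\Lambda$ is linked to one of these. Summing over $n$ gives Eq.~(\ref{boxes}).

\end{document}
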